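\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Fr}{{\mathcal F}}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title[The wheel condition at roots of unity]
{Leading exponents and the wheel condition at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t$ and $q$ be primitive roots of unity of coprime orders $k+1$ and
$r-1$. We give a short proof of the theorem of Feigin, Jimbo, Miwa, Mukhin
and Takeyama on the basis and the character of the space of symmetric
polynomials vanishing at $x_i=tq^{s_i}x_{i-1}$, $i=2,\dots,k+1$.
The proof finds the leading exponents in this space directly, using two
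determinants.
\end{abstract}
\maketitle

\section{Introduction: wheels at roots of unity}

Let $k\geq1$ and $r\geq2$ be integers such that
\[
\ell=k+1\qquad\text{and}\qquad d=r-1
\]
are coprime. Let $t,q\in\C$ be primitive roots of unity of orders $\ell$
and $d$, respectively. A {\it wheel} is a point of $\C^\ell$ of the form
\begin{equation}\label{wheel}
(cq^{s_0},\,ctq^{s_1},\,\dots,\,ct^kq^{s_k})
\qquad(c\in\C,\ s_0,\dots,s_k\in\Z).
\end{equation}
A symmetric polynomial in $x_1,\dots,x_n$ satisfies the {\it wheel
condition} if it vanishes whenever $\ell$ of its arguments form a wheel.
For $n\leq k$ the condition is empty. These polynomials form an ideal
$F_n^{(k,r)}$ of $\C[x_1,\dots,x_n]^{{\mathfrak S}_n}$. The ideal is graded,
and we write $F_{n,m}^{(k,r)}$ for its component of degree $m$. The problem
is to find a basis and to compute the character
\[
\chi_{k,r}(z,v)=\sum_{n,m\geq0}\dim F^{(k,r)}_{n,m}\,z^nv^m .
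\]

For parameters which are not roots of unity, the analogous problem was
solved in \cite{FJMM} in terms of Macdonald polynomials. The present case
was solved by Feigin, Jimbo, Miwa, Mukhin and Takeyama
\cite[Theorems 4.6, 4.7]{FJMMT}. Let us recall their method. For $r=2$ they
bound the dimension from above by straightening monomials in the dual space,
and from below by Hall--Littlewood polynomials. For $r>2$ they write a
polynomial as $\sum f_ig_i$, where the $f_i$ depend only on
$x_1^d,\dots,x_n^d$. They separate the summands by Macdonald's difference
operators, treat a single summand by interpolation at generic points, and
pass from Macdonald polynomials to arbitrary $g_i$ by induction.
The case $r=2$ has since appeared in the theory of shuffle algebras, see
\cite{FH}. We know of no other proof for general $r$.

In this paper we prove both theorems by describing the lexicographically
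leading exponents in $F_n^{(k,r)}$:
\begin{quote}
a partition $\la$ is a leading exponent if and only if among any $k$
consecutive differences $\la_i-\la_{i+1}$, $1\leq i<n$, at least one is
greater than or equal to $r-1$.
\end{quote}
Sufficiency follows from an explicit determinant in elementary symmetric
polynomials. Necessity follows, for all $r$ at once, from the fact that the
Vandermonde determinant does not vanish at $(1,t^d,\dots,t^{kd})$.
We need no dual space, no interpolation, and no Hall--Littlewood or
Macdonald theory. The only results we quote are Vandermonde's formula and,
to expand the character, two identities of Euler.

Several ingredients come from earlier work. The Frobenius homomorphism, the
division of partitions and the final count are those of \cite{FJMMT}, and for
$r=2$ our Proposition \ref{gap prop} is the dual form of
\cite[Lemma 3.4]{FJMMT}. Our determinants are minors of a generalized Hurwitz
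matrix, see \cite{HKK}. For $k=1$ they include the determinant in Orlando's
formula \cite[Theorem 1.17]{HT}. The two arguments we apply to them, a kernel
vector and an exchange of rows, are used in \cite[Section 3]{CMSS} for
systems of polynomials with a common root. The operation in the proof of
Proposition \ref{gap prop} is modelled on Frobenius splitting, see \cite{K},
and on the classical factorization
$s_{d\al+(d-1)\delta}(x)=s_{(d-1)\delta}(x)\,s_\al(x^d)$ of Schur
polynomials, where $\delta$ is the staircase partition. Its use for the wheel
condition appears to be new.

Section 2 fixes notation. Section 3 constructs the determinants.
Section 4 proves the restriction on leading exponents and deduces the basis
and the character, Theorems \ref{basis thm} and \ref{char thm}.

\section{Partitions and leading exponents}

\subsection{Partitions}
Let $\pi_n$ be the set of integer sequences
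$\la=(\la_1\geq\dots\geq\la_n\geq0)$, and let $|\la|=\sum_i\la_i$.
The {\it gaps} of $\la$ are the $n$ numbers $\la_i-\la_{i+1}$, where
$\la_{n+1}=0$. They are arbitrary nonnegative integers, they determine $\la$,
and they add when partitions are added componentwise.

A partition is {\it admissible} if no value, including zero, occurs more than
$k$ times among its $n$ parts. It is {\it slim} if all its gaps are less than
$d$. Dividing each gap by $d$, we write every $\la\in\pi_n$ uniquely as
\begin{equation}\label{division}
\la=d\al+\mu\qquad(\al,\mu\in\pi_n,\ \mu\text{ slim}).
\end{equation}
We call $\al$ the {\it quotient} of $\la$. It fails to be admissible exactly
when, for some $a$ with $0\leq a\leq n-\ell$,
\begin{equation}\label{run}
\la_i-\la_{i+1}<d\qquad(i=a+1,\dots,a+k).
\end{equation}

\subsection{Leading exponents}
For a nonzero polynomial $f$, let $\lead f\in\Z_{\geq0}^n$ be the
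lexicographically largest exponent of a monomial in $f$. We have
$\lead(fg)=\lead f+\lead g$. If $f$ is symmetric, then $\lead f\in\pi_n$.

In \cite{FJMMT}, a polynomial is said to have {\it highest partition} $\mu$
if it is a nonzero multiple of the monomial symmetric polynomial $m_\mu$ plus
a combination of $m_\nu$ with $\nu<\mu$ in the dominance order. Such a
polynomial has leading exponent $\mu$.

Let $e_m$ be the $m$-th elementary symmetric polynomial, with $e_0=1$ and
$e_m=0$ for $m<0$ or $m>n$. For $0\leq m\leq n$ we have
$\lead e_m=(1^m,0^{n-m})$. Thus, for $1\leq m\leq n$, multiplying a symmetric
polynomial by $e_m$ adds one to the $m$-th gap of its leading exponent and
leaves the other gaps unchanged.

\begin{lem}\label{basis lem}
Let $V$ be a vector space of polynomials. A family in $V\setminus\{0\}$
which contains exactly one polynomial for each leading exponent occurring in
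$V$ is a basis of $V$.
\end{lem}
\begin{proof}
Polynomials with distinct leading exponents are linearly independent.
Given a nonzero $f\in V$, we cancel its leading term by a multiple of a member
of the family, and repeat. The process stops because the lexicographic order
on $\Z_{\geq0}^n$ is a well-ordering.
\end{proof}

\section{Determinants for $r=2$}

For $r=2$ we have $q=1$, and the wheels are the points $(c,ct,\dots,ct^k)$.

Let $\al\in\pi_n$ be admissible, and let $p=\al_1$. Let $\al'_i$ be the number
of parts of $\al$ which are at least $i$, and set
\[
\beta_i=\al'_i+\ell i\qquad(i=0,\dots,p+1).
\]
The difference $\al'_i-\al'_{i+1}$ counts the parts equal to $i$, so it is
less than $\ell$. Therefore
\begin{equation}\label{beta}
n=\beta_0<\beta_1<\dots<\beta_p<\beta_{p+1}=\ell(p+1).
\end{equation}
Define
\[
D_\al=\det\bigl(e_{\beta_i-\ell j}\bigr)_{1\leq i,j\leq p},
\]
with $D_\al=1$ if $p=0$. This polynomial is symmetric and homogeneous of
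degree $|\al|$. For example, if $k=1$, $n=3$ and $\al=(2,1,0)$, then
\[
D_\al=\begin{vmatrix}e_2&1\\ e_3&e_1\end{vmatrix}
=(x_1+x_2)(x_1+x_3)(x_2+x_3).
\]

\begin{prop}\label{det prop}
We have $\lead D_\al=\al$ and $D_\al\in F_n^{(k,2)}$.
\end{prop}
\begin{proof}
The diagonal term $e_{\al'_1}\cdots e_{\al'_p}$ of the determinant has
leading exponent $\al$. Any other nonzero term contains two factors
\[
e_u=e_{\beta_i-\ell j'},\qquad e_w=e_{\beta_{i'}-\ell j}
\qquad(i<i',\ j<j').
\]
Replacing them by $e_{\beta_i-\ell j}\,e_{\beta_{i'}-\ell j'}$ gives, up to
sign, another term. By \eqref{beta} both new indices lie strictly between $u$
and $w$. So the new pair is nonzero, and its leading exponent begins with more
than $u$ entries $2$, while $\lead(e_ue_w)$ begins with exactly $u$ of them.
The new term thus has a larger leading exponent. Hence only the diagonal term
can have the largest one, and $\lead D_\al=\al$.

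To check the wheel condition we may assume $n>k$, so that $p\geq1$. Let
$(x_1,\dots,x_\ell)=(c,ct,\dots,ct^k)$. By continuity we may assume
$c\neq0$. For each $i=1,\dots,p$, the Laurent polynomial
\[
z^{\beta_i}\prod_{s=1}^n(1+x_s/z)=\sum_m e_m\,z^{\beta_i-m}
\]
vanishes at $z=-c,-ct,\dots,-ct^k$. Averaging over these values retains the
powers of $z$ divisible by $\ell$, and gives
\[
\sum_{j\in\Z}e_{\beta_i-\ell j}\,(-c)^{\ell j}=0 .
\]
By \eqref{beta}, the terms with $j\leq0$ or $j>p$ are zero. So the columns of
the matrix are linearly dependent, and $D_\al$ vanishes.
\end{proof}

\section{The case of arbitrary $r$}

\subsection{The Frobenius image}
Set $(\Fr f)(x_1,\dots,x_n)=f(x_1^d,\dots,x_n^d)$. Since $d$ is prime to
$\ell$, the $d$-th powers of the coordinates of \eqref{wheel} are
$c^d,c^dt,\dots,c^dt^k$ in some order. Therefore
\begin{equation}\label{frob}
\Fr\bigl(F_n^{(k,2)}\bigr)\subset F_n^{(k,r)},\qquad
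\lead(\Fr f)=d\lead f .
\end{equation}

\subsection{A run of small gaps breaks the wheel condition}
The next proposition is the main step.

\begin{prop}\label{gap prop}
If $f\in F_n^{(k,r)}$ is nonzero, then the quotient of $\la=\lead f$ is
admissible.
\end{prop}
\begin{proof}
Suppose that \eqref{run} holds. Rename $x_{a+1},\dots,x_{a+\ell}$ as
$y_0,\dots,y_k$. Expand $f$ in the remaining variables $x_j$, and let
$g(y_0,\dots,y_k)$ be the coefficient of $\prod_jx_j^{\la_j}$. Then $g$ is
symmetric, vanishes at all wheels, and has leading exponent
$(\la_{a+1},\dots,\la_{a+\ell})$.

The first $k$ gaps of this exponent are at most $d-1$. Multiplying $g$ by
elementary symmetric polynomials in $y$, we make these gaps equal to $d-1$
and the last part equal to $dm$ for some integer $m\geq0$. We then multiply
by $\Delta(y)=\prod_{i<j}(y_i-y_j)$. The result is an antisymmetric
polynomial $G$ which vanishes at all wheels and satisfies
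\[
\lead G=d\gamma,\qquad\gamma=(m+k,\dots,m+1,m).
\]

Now keep only the terms of $G$ in which every exponent is divisible by $d$.
That is, define $H$ by
\[
H(y_0^d,\dots,y_k^d)=d^{-\ell}\sum_{s_0,\dots,s_k=0}^{d-1}
G(q^{s_0}y_0,\dots,q^{s_k}y_k).
\]
Then $H$ is antisymmetric and $\lead H=\gamma$. If $y_i=ct^i$, every point on
the right is a wheel, so
\begin{equation}\label{H zero}
H(c^d,c^dt^d,\dots,c^dt^{kd})=0\qquad(c\in\C).
\end{equation}

By antisymmetry, the $k+1$ exponents of any monomial in $H$ are distinct and
at most $m+k$. Their sum is therefore at most $|\gamma|$, with equality only
for permutations of $\gamma$. Hence the homogeneous component of $H$ of top
degree is a nonzero multiple of
\[
\det\bigl(y_i^{\,m+k-j}\bigr)_{0\leq i,j\leq k}=(y_0\cdots y_k)^m\Delta(y).
\]
This does not vanish at $(1,t^d,\dots,t^{kd})$, because the coordinates are
distinct and nonzero. So the coefficient of $c^{d|\gamma|}$ on the left of
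\eqref{H zero} is nonzero, a contradiction.
\end{proof}

\subsection{The basis and the character}
For each slim $\mu\in\pi_n$ choose any symmetric polynomial $g_\mu$ with
$\lead g_\mu=\mu$. In particular, $g_\mu$ may be any polynomial with highest
partition $\mu$.

\begin{theorem}\label{basis thm}
The determinants $D_\al$, with $\al\in\pi_n$ admissible, form a basis of
$F_n^{(k,2)}$. For every basis $\{\tilde f_\al\}$ of $F_n^{(k,2)}$, the
products
\[
\Fr(\tilde f_\al)\,g_\mu\qquad(\al\text{ admissible},\ \mu\text{ slim})
\]
form a basis of $F_n^{(k,r)}$.
\end{theorem}
\begin{proof}
By Proposition \ref{det prop} and \eqref{frob}, the product
$\Fr(D_\al)g_\mu$ lies in $F_n^{(k,r)}$ and has leading exponent $d\al+\mu$.
By \eqref{division}, these exponents run once through the partitions with
admissible quotient. By Proposition \ref{gap prop}, no other leading exponent
occurs in $F_n^{(k,r)}$. So these products form a basis by Lemma
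\ref{basis lem}. For $r=2$ the only slim partition is $0$, which gives the
first assertion.

Let $U$ be the span of the $g_\mu$. The linear map
\[
F_n^{(k,2)}\otimes U\to F_n^{(k,r)},\qquad
\tilde f\otimes g\mapsto\Fr(\tilde f)\,g,
\]
sends the basis $\{D_\al\otimes g_\mu\}$ to a basis, so it is an isomorphism.
It therefore sends $\{\tilde f_\al\otimes g_\mu\}$ to a basis as well.
\end{proof}

The Hall--Littlewood basis of $F_n^{(k,2)}$ used in \cite{FJMMT} is recovered
in the same way. By Lemma \ref{basis lem} and Proposition \ref{gap prop}, any
family in $F_n^{(k,2)}$ with one member for each admissible leading exponent
is a basis, and the polynomials $P_\al(x;t)$ are such a family.

We write $(v)_a=\prod_{i=1}^a(1-v^i)$.

\begin{theorem}\label{char thm}
We have
\[
\chi_{k,r}(z,v)=\sum_{n=0}^\infty z^n\,b_n^{(k)}(v^{r-1})
\prod_{s=1}^n\frac{1-v^{s(r-1)}}{1-v^s},
\]
where
\[
b_n^{(k)}(v)=\sum_{\substack{a,b\geq0\\(k+1)a+b=n}}
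\frac{(-1)^a\,v^{(k+1)a(a-1)/2}}{(v^{k+1})_a\,(v)_b}.
\]
\end{theorem}
\begin{proof}
Take $\tilde f_\al=D_\al$ and $g_\mu=m_\mu$ in Theorem \ref{basis thm}.
The basis vectors are then homogeneous of degree $d|\al|+|\mu|$.
Since $|\mu|=\sum_ss(\mu_s-\mu_{s+1})$, we have
\[
\sum_{\mu\in\pi_n\text{ slim}}v^{|\mu|}
=\prod_{s=1}^n\frac{1-v^{sd}}{1-v^s}.
\]
In an admissible partition each value $s\geq0$ occurs at most $k$ times, so
\[
\sum_{n\geq0}z^n\sum_{\al\in\pi_n\text{ admissible}}v^{|\al|}
=\prod_{s\geq0}\frac{1-v^{\ell s}z^\ell}{1-v^sz}.
\]
Euler's identities \cite[Corollary 2.2]{A} read
\[
\prod_{s\geq0}(1-v^sz)=\sum_{a\geq0}\frac{(-1)^av^{a(a-1)/2}z^a}{(v)_a},
\qquad
\prod_{s\geq0}\frac1{1-v^sz}=\sum_{b\geq0}\frac{z^b}{(v)_b}.
\]
Apply the first, with $(v^\ell,z^\ell)$ in place of $(v,z)$, to the numerator
and the second to the denominator. The coefficient of $z^n$ is
$b_n^{(k)}(v)$, and the theorem follows.
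\end{proof}

\end{document}
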